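\documentclass[leqno, 12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{\uppercase{Washington's theorem and Weber's problem in function fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gras conjecture equates the eigenspace orders of the class group and of the units modulo Stark units. We show that over any global function field these class groups become large in every tower of real ray class fields of prime power conductor, at every prime $p$ other than the characteristic $\rho$. For odd $\rho$ we construct real $\Z_\rho$-extensions, ramified at a single prescribed prime, in which the $p$-rank grows at least linearly with the degree. Thus the analogue of Washington's theorem fails and the analogue of Weber's problem has a negative answer.
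\end{abstract}

\section{Introduction}\label{intro}

Throughout, $k$ is a global function field of characteristic $\rho$ with constant field $\F_q$. We fix a place $\infty$ of $k$ and write $\cO_k$ for the ring of functions having no other pole. An abelian extension $K/k$ is called \emph{real} if $\infty$ splits completely in it. To a finite real extension we attach its Galois group $\G$, the integral closure $\cO_K$ of $\cO_k$, the ideal class group $\Cl(\cO_K)$, and the group $\mathcal{E}_K\subset\cO_K^\times$ of Stark units of \cite[Definition 2.1]{OV}. The largest real abelian extension of conductor dividing $\mathfrak{m}$ is denoted by $H_{\mathfrak{m}}$.

Let $p$ be a prime not dividing $\rho\cdot\#\G$, and let $\chi$ be an irreducible $\Z_p$-character of $\G$ with idempotent $e_\chi$. For a $\G$-module $\Pi$ we put $\Pi_\chi:=e_\chi(\Z_p\otimes\Pi)$. It is a module over $R_\chi:=e_\chi\Z_p[\G]$, a discrete valuation ring unramified over $\Z_p$. Oukhaba and Vigui\'e \cite[Theorem 1.1]{OV} proved the Gras conjecture
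\begin{equation}\label{gras}
\#(\cO_K^\times/\mathcal{E}_K)_\chi=\#\Cl(\cO_K)_\chi\qquad(\chi\neq1).
\end{equation}
The only characters they may exclude occur when $\mu_p\subset K$, and are conjugate over $\Q$ to the character by which $\G$ acts on $\mu_p$. See \cite{FX} and \cite{Po} for earlier results of this kind.

Formula (\ref{gras}) does not say how often its two sides are equal to $1$. Over $\Q$ this happens for almost all characters in a cyclotomic tower. Indeed, Washington \cite{Wa78} proved that for $p\neq\rho$ the $p$-part of the class number is bounded in the cyclotomic $\Z_\rho$-extension of an abelian number field. Weber's problem asks whether every field $\Q(\mu_{2^n})^+$ has class number one, and the heuristics of \cite{BPR} predict that the class number of $\Q(\mu_{\rho^n})^+$ is bounded for each prime $\rho$. The counterparts of these fields are the $H_{\gp^n}$, for a nonzero prime $\gp$ of $\cO_k$. We prove that they behave in the opposite way, for every choice of $k$, $\infty$, $\gp$ and $p\neq\rho$.

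\begin{theorem}\label{main}
Assume that $\rho$ is odd. Let $\gp$ be a nonzero prime of $\cO_k$, let $M\geq2$ be prime to $\rho$, and let $r\geq1$. There is a real abelian extension $\mathcal{K}/k$ with group $\Z_\rho^{\mathbb{N}}$, totally ramified at $\gp$ and unramified elsewhere, with the following property. For every finite subextension $K/k$, every prime $p\mid M$ and every nontrivial irreducible $\Z_p$-character $\chi$ of $\Gal(K/k)$, there is a surjection
\begin{equation*}
\Cl(\cO_K)_\chi\longrightarrow (R_\chi/MR_\chi)^r .
\end{equation*}
In particular $(\Z/M\Z)^{r([K:k]-1)}$ is a quotient of $\Cl(\cO_K)$.
\end{theorem}

\begin{corollary}\label{coro}
Keep the notation of Theorem \ref{main}.
\begin{itemize}
\item[(i)] In every $\Z_\rho$-extension of $k$ contained in $\mathcal{K}$, the ideal class group of the $n$-th layer has $p$-rank at least $r(\rho^n-1)$.
\item[(ii)] For all $K$ and all $\chi\neq1$, every element of $(\mathcal{E}_K)_\chi$ is an $M^r$-th power in $(\cO_K^\times)_\chi$. If $r\geq2$, the two modules in (\ref{gras}) are not isomorphic.
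\end{itemize}
\end{corollary}

\begin{theorem}\label{weber}
Let $\rho$ be arbitrary. For every nonzero prime $\gp$ of $\cO_k$ and every $M\geq2$ prime to $\rho$ there is a constant $c>0$ such that, for all large $n$, the group $\Cl(\cO_{H_{\gp^n}})$ has a quotient $(\Z/M\Z)^s$ with
\begin{equation*}
s\geq[H_{\gp^n}:k]^c .
\end{equation*}
\end{theorem}

The proofs are completed at the end of Section \ref{classgroups}. The extensions are explicit. For instance, take $\cO_k=\F_3[T]$ and $\gp=(T)$, and let $K_n$ be defined by the equation $Fy-y=[T^{-730}]$ in Witt vectors of length $n$. Then $\bigcup K_n$ is a real $\Z_3$-extension, and $(\Z/728\Z)^{24(3^n-1)}$ is a quotient of $\Cl(\cO_{K_n})$ for every $n$.

Most earlier work on these towers concerns the $\rho$-part of the class number, see \cite{GK} and \cite{Wan}. Ichimura \cite{Ich} showed that real cyclotomic function fields have unbounded ideal class numbers when the conductor runs through the primes. Iwasawa's genus theory construction gives unbounded $p$-parts in some $\Z_\rho$-extensions \cite{Wa75}, but it requires replacing the base by a ramified extension of degree $p$. Here the base is given in advance.

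Our classes come from a Frobenius eigenvalue forced by parity. For the curves $y^\rho-y=t^d$ this eigenvalue is a classical pure Gauss sum. The linear algebra in Proposition \ref{eigen} is due to Ulmer \cite{Ul}, who applied it to self-dual representations to obtain zeros of high order at the centre of the functional equation. A character of order $\rho^n$ is not self-dual. What we add is a choice of tower which restores the symmetry, makes every Swan conductor odd, and yields the sign needed to reach all primes $p\neq\rho$.

These results stop short of determining the size of the groups in (\ref{gras}). We do not prove Theorem \ref{main} for $\rho=2$, we do not find the best exponent $c$, and we say nothing about a general $\Z_\rho$-extension. Gauss's class number one problem for real quadratic extensions of a fixed $\F_q(T)$ is not touched.

\section{The curves $Y_n$}\label{curves}

In this section and the next, $\rho$ is odd and $M$, $r$ are as in Theorem \ref{main}. Choose $m\geq2$ such that $Q:=q^m$ is congruent to $1$ modulo $4$ and modulo $M$, and put
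\begin{equation*}
d:=Q+1,\qquad e:=d/2 .
\end{equation*}
Then $e$ is odd, $e\geq5$, and $e$ is prime to $\rho M$.

\begin{lemma}\label{order}
The order of $q$ modulo $e$ is $2m$.
\end{lemma}
\begin{proof}
Since $q^m\equiv-1\pmod e$, the order divides $2m$ and does not divide $m$. If it were smaller than $2m$, it would be at most $2m/3$. This would give $q^{2m/3}>e>q^m/2$, that is $q^m<8$, which is false.
\end{proof}

We may replace $m$ by any of its multiples, and Euler's function satisfies $\varphi(e)\geq\sqrt e$ for odd $e$. So we assume from now on that
\begin{equation}\label{large}
\varphi(e)\geq2mr .
\end{equation}

Let $W_n$ be the ring of Witt vectors of length $n$. We write $[a]$ for the Teichm\"uller representative of $a$, and $F$ for the ring endomorphism which raises each coordinate to the power $\rho$. As $\rho$ is odd, $[-a]=-[a]$.

Let $I$ be the set of positive integers prime to $2\rho$, and let $I_n:=\{i\in I:i\leq n\}$. The equations
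\begin{equation}\label{asw}
Fy_i-y_i=[x^i],\qquad y_i\in W_n,\quad i\in I_n,
\end{equation}
define a finite \'etale covering of the affine $x$-line over $\F_q$. It is a torsor under
\begin{equation*}
\G_n:=W_n(\F_\rho)^{I_n}=(\Z/\rho^n\Z)^{I_n},
\end{equation*}
which acts by translation on $y=(y_i)$. All its points above $x=0$ are rational.

\begin{lemma}\label{swan}
Every nontrivial character $\psi$ of $\G_n$ has a positive odd Swan conductor $s(\psi)$ at $x=\infty$. In particular the covering (\ref{asw}) is geometrically connected and totally ramified at $x=\infty$.
\end{lemma}
\begin{proof}
We use the following case of Schmid's conductor formula, see \cite{KW}. If $\rho\nmid i$, a character of order $\rho^j>1$ of the covering $Fy-y=[x^i]$ has Swan conductor $i\rho^{j-1}$ at $x=\infty$.

Write $\psi=\prod\psi_i$ according to the factors of $\G_n$. The Swan conductors of the nontrivial $\psi_i$ are odd. They are pairwise distinct, because their prime-to-$\rho$ parts are distinct. Hence $s(\psi)$ is the largest of them. It follows that no nontrivial character of $\G_n$ is trivial on the inertia group at $x=\infty$.
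\end{proof}

Now substitute $x=t^d$. Let $Y_n$ be the smooth projective curve over $\F_q$ with affine equations
\begin{equation}\label{curve}
Fy_i-y_i=[t^{di}],\qquad i\in I_n,
\end{equation}
and let $L_n$ be its function field. Since $d$ is prime to $\rho$, the extension $L_n/\F_q(t)$ has group $\G_n$. It is totally ramified at $t=\infty$, unramified elsewhere, and completely split at $t=0$. The fields $L_n$ form an increasing sequence, and their union has Galois group $\Z_\rho^I$.

Over $\overline{\F}_q$ the abelian group $\Gamma:=\G_n\times\mu_d$ acts on $Y_n$ by
\begin{equation*}
(a,\zeta)\cdot(t,y)=(\zeta t,\,y+a),
\end{equation*}
and the quotient is the $x$-line. Let $J$ be the Jacobian of $Y_n$. Fix a prime $p\mid M$ and set
\begin{equation*}
\mathcal{T}:=T_pJ,\qquad V:=\mathcal{T}\otimes_{\Z_p}\overline{\Q}_p .
\end{equation*}
Endomorphisms of $Y_n$ act on these by direct image. For a character $\theta$ of $\Gamma$, let $V_\theta$ be the corresponding eigenspace of $V$.

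\begin{lemma}\label{odd}
Let $\theta=(\psi,\eta)$ be a character of $\Gamma=\G_n\times\mu_d$ with $\psi\neq1$ and $\eta\neq1$. Then $V_\theta$ has odd dimension.
\end{lemma}
\begin{proof}
Let $j:\mathbb{G}_m\to\mathbb{P}^1$ be the inclusion into the $x$-line. The space $V_\theta$ is dual to $H^1(\mathbb{P}^1_{\overline{\F}_q},j_*\mathcal{L})$, where $\mathcal{L}$ is the rank one sheaf attached to $\theta$ or to $\theta^{-1}$, depending on conventions. In either case $\mathcal{L}$ is ramified and tame at $0$, and has Swan conductor $s(\psi)>0$ at $\infty$. Thus $j_*\mathcal{L}=j_!\mathcal{L}$, and this sheaf has no cohomology in degrees $0$ and $2$.

By the Grothendieck--Ogg--Shafarevich formula \cite[V.2.12]{Mi}, the Euler characteristic of a lisse sheaf on $\mathbb{G}_m$ is minus the sum of its Swan conductors at $0$ and $\infty$. So $\dim V_\theta=s(\psi)$, which is odd by Lemma \ref{swan}.
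\end{proof}

\section{The eigenvalue $Q$}\label{eigenvalue}

Let $\pi$ be the $q$-power Frobenius endomorphism of $Y_n$. It commutes with $\G_n$, and $\pi\circ\zeta=\zeta^q\circ\pi$ for $\zeta\in\mu_d$.

Choose $\xi\in\overline{\F}_q$ with $\xi^d=-1$. Every $i\in I_n$ is odd, so $[(\xi t)^{di}]=-[t^{di}]$. Therefore
\begin{equation*}
\beta(t,y):=(\xi t,-y)
\end{equation*}
is an automorphism of $Y_n$ over $\overline{\F}_q$. We put $w:=\beta\circ\pi^m$.

\begin{lemma}\label{relations}
We have $w\circ\gamma=\gamma^{-1}\circ w$ for all $\gamma\in\Gamma$. Moreover $w^2=\varepsilon\circ\pi^{2m}$, where $\varepsilon:=(0,-1)\in\Gamma$.
\end{lemma}
\begin{proof}
Write $y^{(Q)}$ for the result of raising all Witt coordinates of $y$ to the power $Q$. This operation is additive and fixes $\G_n$. We have $w(t,y)=(\xi t^Q,-y^{(Q)})$. Since $\zeta^Q=\zeta^{-1}$ for $\zeta\in\mu_d$,
\begin{equation*}
w(\zeta t,y+a)=(\zeta^{-1}\xi t^Q,\,-y^{(Q)}-a),
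\end{equation*}
which is the first relation. Also $w^2(t,y)=(\xi^{Q+1}t^{Q^2},y^{(Q^2)})$, and $\xi^{Q+1}=-1$.
\end{proof}

\begin{proposition}\label{eigen}
Let $\theta=(\psi,\eta)$ with $\psi\neq1$ and $\eta(-1)=-1$. Then $Q$ is an eigenvalue of $\pi^{2m}$ on $V_\theta$.
\end{proposition}
\begin{proof}
After a choice of basis of $\Z_p(1)$, the Weil pairing is a nondegenerate alternating form $\langle\ ,\ \rangle$ on $V$. Automorphisms of the curve preserve it, and $\pi$ multiplies it by $q$. So it puts $V_\theta$ and $V_{\theta^{-1}}$ in perfect duality, and
\begin{equation*}
\langle wu,wv\rangle=Q\langle u,v\rangle .
\end{equation*}
By Lemma \ref{relations}, $w$ maps $V_\theta$ isomorphically onto $V_{\theta^{-1}}$. Hence $b(u,v):=\langle u,wv\rangle$ is a nondegenerate bilinear form on $V_\theta$. It satisfies
\begin{equation*}
b(v,u)=Q^{-1}\langle wv,w^2u\rangle=-Q^{-1}b(w^2u,v).
\end{equation*}
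On $V_\theta$ we have $w^2=\eta(-1)\pi^{2m}=-\pi^{2m}$. Consequently
\begin{equation}\label{alt}
b(u,v)-b(v,u)=b\bigl(u-Q^{-1}\pi^{2m}u,\,v\bigr).
\end{equation}
The left side of (\ref{alt}) is an alternating form on $V_\theta$, whose dimension is odd by Lemma \ref{odd}. Its kernel therefore contains a vector $u\neq0$. As $b$ is nondegenerate, $\pi^{2m}u=Qu$.
\end{proof}

We now turn these eigenvectors into ideal classes. For a finite extension $L$ of $\F_q(t)$, let $\cO_L$ be the ring of elements of $L$ whose poles all lie above $t=0$.

\begin{proposition}\label{rational}
For every nontrivial irreducible $\Z_p$-character $\chi$ of $\G_n$, the module $(R_\chi/MR_\chi)^r$ is a quotient of $\Cl(\cO_{L_n})_\chi$.
\end{proposition}
\begin{proof}
Put $R:=R_\chi$. Let $\Delta$ be the subgroup of order $e$ of $\mu_d$, so that $\mu_d=\Delta\times\{\pm1\}$. Since $p\nmid e$, the sum $\mathbf{e}$ of the idempotents of the faithful characters of $\Delta$ lies in $\Z_p[\Delta]$. It commutes with $\G_n$ and with $\pi$. In particular it acts on the $p$-primary part of $J(\F_q)$. Define
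\begin{equation*}
\Lambda:=\{u\in\mathbf{e}\,e_\chi\mathcal{T}:\ \pi^{2m}u=Qu\}.
\end{equation*}
This free $R$-module is stable under $\Delta$ and under the automorphism $\pi$ of $\mathcal{T}$. The quotient $\mathcal{T}/\Lambda$ is torsion free. Hence $\Lambda/M\Lambda$ embeds in $\mathcal{T}/M\mathcal{T}$, which is the $p$-primary part of $J[M]$. Taking fixed points under $\pi$ gives an embedding
\begin{equation}\label{embed}
(\Lambda/M\Lambda)^{\pi=1}\hookrightarrow\mathbf{e}\,J(\F_q)_\chi .
\end{equation}

Let $R'\subset\overline{\Q}_p$ be the unramified extension of $R$ obtained by adjoining the $e$-th roots of unity. The group $\G_n$ acts on $\Lambda\otimes_RR'$ through a nontrivial character $\psi$ with values in $R'^\times$, and
\begin{equation*}
\Lambda\otimes_RR'=\bigoplus_\lambda\Lambda_\lambda ,
\end{equation*}
where $\lambda$ runs through the $\varphi(e)$ faithful characters of $\Delta$. Each $\lambda$ extends to a character $\eta$ of $\mu_d$ with $\eta(-1)=-1$. By Proposition \ref{eigen}, each $\Lambda_\lambda$ is therefore a nonzero free $R'$-module.

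By Lemma \ref{order}, $\pi$ permutes the summands $\Lambda_\lambda$ in cycles of length exactly $2m$. Moreover $\pi^{2m}$ acts as the identity modulo $M$, because $Q\equiv1\pmod M$. So a fixed vector modulo $M$ is given by one arbitrary component in each cycle. By (\ref{large}) there are at least $r$ cycles. Thus the fixed vectors form a free $R'/MR'$-module of rank at least $r$.

Taking fixed vectors commutes with the flat extension $R\to R'$, and this unramified extension preserves elementary divisors. So the left side of (\ref{embed}) is free of rank at least $r$ over $R/MR$. A submodule of a finite module over a discrete valuation ring is isomorphic to a quotient of it. Hence $(R/MR)^r$ is a quotient of $\mathbf{e}\,J(\F_q)_\chi$.

Finally, the points of $Y_n$ above $t=0$ are rational. Therefore $\Cl(\cO_{L_n})=J(\F_q)/C$, where $C$ is generated by the differences of these points. The group $\Delta$ fixes each such point $(0,y)$, so $\mathbf{e}$ kills the $p$-primary part of $C$. It follows that $\mathbf{e}\,J(\F_q)_\chi$ is a quotient of $\Cl(\cO_{L_n})_\chi$.
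\end{proof}

For $q=3$ and $m=6$ we have $d=730$, $Q-1=728$ and $\varphi(e)/2m=24$. With $t=1/T$, the equation of index $i=1$ gives the example of the introduction.

\section{The class groups}\label{classgroups}

We return to an arbitrary base $k$, of any characteristic. We shall use the following standard fact without further mention. If $K\subset K'$ are finite real abelian extensions of $\rho$-power degree, $p\neq\rho$, and $\chi$ is a character of the smaller Galois group, then the norm identifies $\Cl(\cO_{K'})_\chi$ with $\Cl(\cO_K)_\chi$. This holds because $[K':K]$ is invertible in $\Z_p$.

Call a function $t\in k$ \emph{admissible} if it vanishes at $\infty$ and its only pole is $\gp$, of order prime to $\rho$. By the Riemann--Roch theorem, every large integer prime to $\rho$ is the pole order of an admissible function.

\begin{lemma}\label{transfer}
Let $t$ be admissible. Let $L/\F_q(t)$ be a finite abelian $\rho$-extension with group $\G$, totally ramified at $t=\infty$, unramified elsewhere and completely split at $t=0$. Then $K:=kL$ is a real abelian extension of $k$ with group $\G$, totally ramified at $\gp$ and unramified elsewhere. For $p\neq\rho$ and $\chi\neq1$ the norm induces a surjection
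\begin{equation*}
\Cl(\cO_K)_\chi\longrightarrow\Cl(\cO_L)_\chi .
\end{equation*}
\end{lemma}
\begin{proof}
The pole order of $t$ is prime to $\rho$. So $k/\F_q(t)$ is separable and tame above $t=\infty$, and so is its Galois closure $k'$. Hence $k'\cap L=\F_q(t)$ and
\begin{equation}\label{product}
\Gal(k'L/\F_q(t))=\Gal(k'/\F_q(t))\times\G .
\end{equation}
The assertions on $K/k$ follow, since $\gp$ is the only place above $t=\infty$, it is tame, and the place $\infty$ of $k$ lies above $t=0$.

Consider the norm $\mathrm{Pic}(K)\to\mathrm{Pic}(L)$ on divisor classes of all degrees. By class field theory its cokernel is $\G$-isomorphic to $\Gal(N/L)$, where $N$ is the largest unramified abelian extension of $L$ inside $K$. This group is a quotient of $\Gal(k'L/L)$, so $\G$ acts trivially on it by (\ref{product}). The norm is therefore surjective on $\chi$-parts. It sends places above $\infty$ to multiples of places above $t=0$, so it passes to the ideal class groups.
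\end{proof}

\begin{lemma}\label{collect}
Let $K_1,\ldots,K_s\subset H_{\mathfrak{m}}$ be distinct extensions of $k$ of degree $\rho$. Suppose that for each $j$ and each prime $p\mid M$ there is a nontrivial $\chi$ such that $\Z_p/M\Z_p$ is a quotient of the group $\Cl(\cO_{K_j})_\chi$. Then $(\Z/M\Z)^s$ is a quotient of $\Cl(\cO_{H_{\mathfrak{m}}})$.
\end{lemma}
\begin{proof}
Let $K$ be the compositum of the $K_j$ and fix $p\mid M$. The given characters have distinct kernels in $\Gal(K/k)$. So $(\Z_p/M\Z_p)^s$ is a quotient of $\bigoplus_{\chi\neq1}\Cl(\cO_K)_\chi$.

By class field theory, the cokernel of the norm $\Cl(\cO_{H_{\mathfrak{m}}})\to\Cl(\cO_K)$ is the Galois group over $K$ of a subfield of $H_{\mathfrak{m}}$. Since $H_{\mathfrak{m}}/k$ is abelian, $\Gal(K/k)$ acts trivially on it. The image of the norm thus contains $\bigoplus_{\chi\neq1}\Cl(\cO_K)_\chi$. We conclude by taking the product over $p\mid M$.
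\end{proof}

In characteristic $2$ the next lemma takes the place of Proposition \ref{rational}.

\begin{lemma}\label{two}
Let $\rho=2$ and let $M$ be odd. There is a power $Q>2$ of $q$ such that the quadratic extension $L$ of $\F_q(z)$ defined by
\begin{equation*}
y^2+y=f(z),\qquad f(z):=z^{2Q+1}+z^{Q+2},
\end{equation*}
has $\Z/M\Z$ as a quotient of $\Cl(\cO_L)$. Here $\cO_L$ is the ring of functions with poles only above $z=0$. The nontrivial automorphism of $L/\F_q(z)$ acts on $\Cl(\cO_L)$ by $-1$.
\end{lemma}
\begin{proof}
Choose $Q=q^m>324$ which is a power of $16$ and satisfies $\sqrt Q\equiv1\pmod M$. Write $\wp(h):=h^2+h$, and let $\mathrm{Tr}$ be the trace from $\F_Q$ to $\F_2$. For $b\in\F_Q$ let $E_b$ be the elliptic curve $\wp(v)=u^3+bu$.

The Frobenius of $E_0$ over $\F_2$ has square $-2$, so its Frobenius over $\F_Q$ is multiplication by $\sqrt Q$. Hence $E_0(\F_Q)=E_0[\sqrt Q-1]$, and this group contains $(\Z/M\Z)^2$. Counting its points shows that $\mathrm{Tr}(c^3)=0$ for exactly $(Q-2\sqrt Q)/2$ elements $c\in\F_Q$. For such a $c$ we have $c^6\in\wp(\F_Q)$, and
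\begin{equation*}
(u+c^2)^3=u^3+(c^4+c)u+c^6+\wp(cu).
\end{equation*}
So $E_b\simeq E_0$ over $\F_Q$ for $b=c^4+c$. This gives at least $(Q-2\sqrt Q)/8>2\sqrt Q$ values of $b$. Fewer than $2\sqrt Q$ elements of $\F_Q$ lie in proper subfields. We can therefore fix $b_0$ of degree $m$ over $\F_q$ with $E_{b_0}\simeq E_0$.

The polynomial $(z^Q+z)^3-f(z)=z^{3Q}+z^3$ lies in $\wp(\F_2[z])$. So $L$ is the function field of the curve
\begin{equation*}
\wp(y)=(z^Q+z)^3 .
\end{equation*}
Over $\F_Q$ this is a Galois covering of the line with coordinate $u=z^Q+z$. Its group is $\F_Q\times\F_2$, acting by translations on $(z,y)$. Put $h_b:=\sum_{2^j<Q}(bz)^{2^j}$. Then $\wp(h_b)=bu$, so $v=y+h_b$ defines a map from the curve to $E_b$. The translation $z\mapsto z+a$ adds $\mathrm{Tr}(ab)$ to $v$.

Let $J$ be the Jacobian of the curve and let $p$ be an odd prime. The hyperelliptic involution acts on $J$ by $-1$. Decomposing under $\F_Q\times\F_2$ we obtain
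\begin{equation*}
T_pJ=\bigoplus_{b\in\F_Q}T_pE_b .
\end{equation*}
The $q$-power Frobenius sends the summand of index $b$ to the summand of index $b^q$, and its $m$-th power is the Frobenius of $E_b$ over $\F_Q$. The cycle of $b_0$ thus contributes the $p$-primary part of $E_{b_0}(\F_Q)$ to $J(\F_q)$. It follows that $(\Z/M\Z)^2$ is a subgroup of $J(\F_q)$, and hence also a quotient.

There are two rational points above $z=0$, so $\Cl(\cO_L)$ is the quotient of $J(\F_q)$ by a cyclic subgroup. A quotient of $(\Z/M\Z)^2$ by a cyclic subgroup maps onto $\Z/M\Z$. This proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}. Fix an admissible $t\in k$ and let $L_n/\F_q(t)$ be defined by (\ref{curve}). Put $\mathcal{K}:=\bigcup_nkL_n$. By Lemma \ref{transfer}, $\mathcal{K}/k$ is real and abelian with group $\Z_\rho^I$, totally ramified at $\gp$ and unramified elsewhere.

A finite subextension $K$ lies in some $kL_n$, and we may view $\chi$ as a nontrivial character of $\G_n$. By Lemma \ref{transfer}, $\Cl(\cO_K)_\chi\simeq\Cl(\cO_{kL_n})_\chi$ maps onto $\Cl(\cO_{L_n})_\chi$. By Proposition \ref{rational}, the latter maps onto $(R_\chi/MR_\chi)^r$.

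The last assertion follows by summing over $p\mid M$ and $\chi\neq1$, since the $\Z_p$-ranks of the $R_\chi$ with $\chi\neq1$ add up to $[K:k]-1$.\qed

\vskip 8pt
\noindent{\bf Proof of Corollary \ref{coro}}. Part (i) is the case $[K:k]=\rho^n$ of the theorem.

For (ii), note that $K/k$ is totally ramified at $\gp$, so the constant field of $K$ is $\F_q$. Thus $\Gal(K/k)$ acts trivially on the roots of unity of $K$, and (\ref{gras}) holds for every $\chi\neq1$. For the same reason $(\cO_K^\times)_\chi$ is torsion free. As $\infty$ splits completely in $K$, the unit theorem shows that it is free of rank one over $R_\chi$. Hence
\begin{equation*}
(\cO_K^\times/\mathcal{E}_K)_\chi\simeq R_\chi/p^aR_\chi ,
\end{equation*}
where $a$ is the length of $\Cl(\cO_K)_\chi$, by (\ref{gras}). Theorem \ref{main} gives $a\geq r\,v_p(M)$, which is the first claim. The second holds because this module is cyclic, whereas $\Cl(\cO_K)_\chi$ needs at least $r$ generators.\qed

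\vskip 8pt
\noindent{\bf Proof of Theorem \ref{weber}}. We have
\begin{equation*}
[H_{\gp^n}:k]\leq\#\Cl(\cO_k)\cdot\#(\cO_k/\gp)^n .
\end{equation*}
By Lemma \ref{collect}, it is enough to find in $H_{\gp^n}$ a number of fields as in that lemma which grows exponentially with $n$. Recall that if $g\in k$ vanishes at $\infty$ and its only pole is $\gp$, of order less than $n$, then the extension defined by $y^\rho-y=g$ is contained in $H_{\gp^n}$.

Suppose that $\rho$ is odd. Take $t$ and $\mathcal{K}$ as in the proof of Theorem \ref{main}, with $r=1$, and let $\nu$ be the pole order of $t$. The first coordinates in (\ref{curve}) give the extensions
\begin{equation*}
y^\rho-y=t^{di},\qquad i\in I,\quad \nu di<n .
\end{equation*}
They are independent and lie in $\mathcal{K}\cap H_{\gp^n}$. Their number $h$ grows linearly with $n$. Their compositum contains $(\rho^h-1)/(\rho-1)$ extensions of $k$ of degree $\rho$, and each of them has the required property by Theorem \ref{main}.

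Suppose that $\rho=2$, and take $Q$ and $f$ as in Lemma \ref{two}. There is an odd $\nu_0$ such that for each odd $j\geq\nu_0$ we can choose an admissible function $t_j$ of pole order $j$. Let $\nu$ be the largest odd integer with $(2Q+1)\nu<n$. For large $n$ consider the $2^{(\nu-\nu_0)/2}$ admissible functions
\begin{equation*}
t=t_\nu+\sum_{\nu_0\leq j<\nu,\ j\ \mathrm{odd}}a_jt_j,\qquad a_j\in\F_2 .
\end{equation*}
Each equation $y^2+y=f(t)$ defines a quadratic extension of $k$ inside $H_{\gp^n}$. It has the required property by Lemmas \ref{two} and \ref{transfer}.

It remains to see that these extensions are distinct. If $t'=t+\delta$ is another function of the family, then $\delta$ has a pole of odd order $j<\nu$ at $\gp$, and
\begin{equation*}
f(t')+f(t)=t^{2Q}\delta+\delta^{2Q}t'+t'^{\,Q+2}+t^{Q+2}.
\end{equation*}
The first term on the right has a pole of odd order $2Q\nu+j$, and the other terms have poles of smaller order. So $f(t')+f(t)\notin\wp(k)$, and the two extensions are different. Since $\nu$ grows linearly with $n$, the theorem follows.\qed

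\end{document}
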